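# Always-Valid Quantum Molecular Generation with Logarithmic Width and Linear-Time Exact Simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce Counter-based Quantum Molecular Generation (CQMG), a parameterized circuit whose only memory between atoms is the number of open bonds. It generates molecules of up to $N$ heavy atoms on at most $\log_2N+7$ qubits, without classical feed-forward. At $N=40$ it uses 11 qubits, where Scalable Quantum Molecular Generation (SQMG) uses 122. We prove that every shot is a connected, valence-respecting molecule and that every such molecule occurs, with a closed-form probability. Exact simulation takes $O(N)$ arithmetic operations per shot after $O(N^2)$ preprocessing. In the nine-heavy-atom, 5000-shot benchmark setting, an untrained 9-qubit circuit has expected Validity×Uniqueness above 0.9996. The best reported value known to us is 0.942, on 20 qubits. We also prove that the change of encoding is necessary: with SQMG's atom-and-bond output, perfect validity and full coverage require $\Omega(\sqrt N)$ qubits of memory. All results are analytical and assume ideal gates.

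## I. Introduction

A molecular generator should return valid structures, rarely repeat itself, and reach all of its target space. Learned models pursue these goals from data [1], with validity enforced by valence checks during sampling [2] or by a self-correcting string language such as SELFIES [3]. In combinatorics, Goldberg and Jerrum gave a polynomial-time uniform sampler for the structural isomers of a given formula [4].

Quantum Molecular Generation (QMG), due to Chen *et al.*, samples atoms and bonds from a dynamic circuit with classical control [5]. Xiao *et al.* developed SQMG, which handles seven elements on $3N+2$ qubits [6]. They simulated it exactly up to $N=40$ by GPU tensor-network contraction, taking 1,896 s at that size, and reported a Validity×Uniqueness of 0.69 after training. Wu *et al.* later raised the score on the nine-heavy-atom QMG benchmark to 0.942, using a particle-swarm optimizer (RR-QPSO) for about 59 hours on eight GPUs [7]. These circuits still produce invalid molecules, and their diversity is known only empirically.

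CQMG replaces the bond module for each pair of atoms with one counter of open bonds. Its ingredients are established. Half-edge counting comes from the configuration model [8], [9], and tracking the number of open half-edges is standard in exploration processes [10]. Sampling from completion counts is the recursive method [11]. Sequential state preparation with reused qubits follows [12], [13], and conserved charges have been used to impose constraints on tensor-network generators [14].

Our contribution is a circuit in which a single counter enforces valence and connectivity while retaining full coverage and an exact output law. We add a proved benchmark score and memory lower bounds for both encodings. Because the circuit is efficiently simulable, we claim no quantum advantage.

## II. Methodology

### A. Architecture for Counter-Based Quantum Molecular Generation

We use SQMG's seven elements, with valence $v=4$ for C, 3 for N and P, 2 for O and S, and 1 for F and Cl. Any subset containing C may be used instead. Higher valences are treated in Section III-D.

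A **molecule** is a connected, loopless multigraph with element labels $a_i$, bond orders $b_{ij}\le3$, and degrees $d_i=\sum_jb_{ij}\le v(a_i)$. Hydrogens fill the remaining valences. Molecules are taken up to isomorphism, and $\operatorname{Aut}G$ is the group of atom permutations that preserve elements and bond orders.

The circuit emits a word in $N$ rounds. The decoder keeps a list of **stubs**, which are open unit bonds owned by atoms already placed.

- **Round 1** gives a number $f$ and an element $a$. The decoder creates an atom with $f$ stubs. We set $c=0$ and $d=f$.
- **A later round**, entered with $h\ge1$ stubs, gives $(c;p_1,\dots,p_c;f;a)$. The decoder creates an atom, removes the last stub, and joins its owner to the new atom. For $j=1,\dots,c$, it removes the stub at position $p_j\in\{0,\dots,h-j-1\}$ and raises the bond order between its owner and the new atom by one. Each gap is filled with the last list entry. Finally, it appends $f$ stubs owned by the new atom. The atom's final degree is $d=1+c+f$, and the list now has length $h-1-c+f$.

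A word is **legal** if its pointers are in range, every atom has $d\le v(a)$, round 2 does not have $c=3$, and the list empties within $N$ rounds. The rounds after the list empties, and only those, carry $f=\mathrm{END}$; their other fields are padding. The decoder has no parameters, performs no rejection or repair, and sends nothing to the circuit.

The circuit has a 3-qubit **atom register**, a 2-qubit **bond register**, and an $L$-qubit **counter**, where

$$H=\left\lfloor\frac{4N+4}{3}\right\rfloor,\qquad L=\lceil\log_2(H+1)\rceil .$$

Its parameters are 23 positive weights $w(a,d)$, one for each element $a$ and degree $0\le d\le v(a)$. Table I compares the resources.

**Table I. Qubit and parameter scaling**

| Heavy atoms | SQMG qubits | CQMG qubits | SQMG parameters | CQMG parameters |
|---|---|---|---|---|
| 5 | 17 | **9** | 69 | 23 |
| 9 | 29 | **9** | 161 | 23 |
| 20 | 62 | **10** | 479 | 23 |
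| 40 | 122 | **11** | 1,959 | 23 |
| 1000 | 3,002 | **16** | 1,008,999 | 23 |
| $N$ | $3N+2$ | $L+5$ | $N^2+9N-1$ | 23 |

### B. Completion Table and Circuit

*1) Completion table.* Put $w(a,d)=0$ for $d>v(a)$, and let $W_d=\sum_aw(a,d)$. Define $F_t(0)=1/t$, and $F_N(h)=0$ for $h\ge1$. For $1\le t<N$ and $h\ge1$, define

$$F_t(h)=\sum_{\substack{c+f\le3\\0\le c<h,\ f\ge0}}\binom{h-1}{c}\frac{W_{1+c+f}}{f!}\,F_{t+1}(h-1-c+f),\tag{1}$$

omitting $c=3$ when $t=1$. Set

$$Z=\sum_{f=0}^4\frac{W_f}{f!}F_1(f).\tag{2}$$

Round 1 chooses $f$ in proportion to its term in (2). Round $t+1$ chooses $(c,f)$ in proportion to its term in (1). Each pointer is uniform in its range, and the element is $a$ with probability $w(a,d)/W_d$.

*2) Circuit.* We use the following decomposition: an $R_y$ rotation whose angle is an arbitrary function of $m$ control qubits needs at most $2^m$ rotations and $2^m$ CNOTs, with no ancilla [15]. A cascade of at most three such gates prepares any conditional distribution on a cleared register of at most three qubits.

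Round 1 prepares and measures $f$ in the atom register and copies it to the counter. It then resets the atom register and uses it to prepare and measure $a$, before resetting it again. Each later round has five steps.

1. Controlled on the counter, prepare $c$ in the bond register and measure it. If $h=0$, take $c=0$.
2. Emit three pointers bit by bit, using the atom register as workspace and clearing it afterwards. Pointers with $j>c$ are zero padding.
3. Controlled on the counter and bond register, prepare $f$ in the atom register and measure it. If $h=0$, take END.
4. Unless $f=\mathrm{END}$, add $f-c-1$ to the counter and then add $f$ to the bond register, which now holds $d-1$. Reset the atom register.
5. Controlled on the bond register, prepare and measure $a$ in the atom register. Reset both small registers.

The gate sequence is the same in every shot.

### C. Objective

For $M$ shots, validity $V$ is the fraction that are molecules. Uniqueness $U$ is the number of distinct molecules divided by the number of valid shots.

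Cheminformatics software identifies different Kekulé forms of an aromatic compound. To avoid overstating $U$, we place two molecules in the same **class** if some bijection of atoms preserves elements, degrees, and adjacency, regardless of bond orders. We count only distinct classes. Any finer notion of identity can only increase the score.

## III. Results

### A. Output Law and Simulation Cost

Define the weight of a molecule by

$$w(G)=\frac{\prod_iw(a_i,d_i)}{\prod_{i<j}b_{ij}!}.$$

**Theorem 1.** *For every $N\ge2$ and all positive weights:*

*(a) Every shot decodes to a molecule, and each molecule $G$ with at most $N$ heavy atoms has probability*

$$P(G)=\frac{w(G)}{Z\,|\operatorname{Aut}G|}>0.\tag{3}$$

*(b) The circuit uses $L+5\le\log_2N+7$ qubits, $O(N^2)$ one- and two-qubit gates, and $O(N\log N)$ measurements and resets.*

*(c) After $O(N^2)$ arithmetic operations, each exact sample can be drawn and decoded with $O(N)$ arithmetic operations and random draws. The state $\sum_x\sqrt{\Pr(x)}\,|x\rangle$ on output records is a matrix product state (MPS) of bond dimension $O(N)$.*

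The proof rests on a count of the words that describe one molecule. Padding is ignored in this count.

**Lemma 1.** *Every legal word decodes to a molecule. For a molecule $G$ with $n\le N$ atoms, the legal words $x$ that decode to $G$ satisfy*

$$\sum_{x\mapsto G}\ \prod_{t=1}^n\frac1{c_t!\,f_t!}=\frac{n}{|\operatorname{Aut}G|\prod_{i<j}b_{ij}!}.\tag{4}$$

*Proof.* Each atom after the first is joined to at least one earlier atom and never to itself. The graph is therefore connected and loopless. Every stub is consumed, so atom $t$ has degree $d_t\le v(a_t)$.

A bond of order four would saturate both its ends. Connectivity would then force $n=2$ and $c_2=3$, which is illegal. Conversely, $c_2=3$ always creates such a bond, so excluding it loses no molecule.

To prove (4), fix a copy of $G$ with distinguishable parallel edges and encode it at random. Keep the edges from placed to unplaced atoms in a list, updated by the decoder's rules.

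- Place a uniformly random first atom.
- In each later round, remove the last edge in the list and place its unplaced end. Remove that atom's $c$ other edges to placed atoms in uniformly random order, recording their positions.
- In every round, append the new atom's $f$ edges to unplaced atoms in uniformly random order.

Connectivity keeps the list nonempty until all atoms are placed. Each run thus writes a legal word $x$ that decodes to $G$, and that run has probability $n^{-1}\prod_t(c_t!f_t!)^{-1}$.

A run that writes $x$ identifies the atoms and stubs of $x$ with the atoms and edges of $G$. This is an isomorphism of multigraphs. Conversely, each such isomorphism dictates exactly one run that writes $x$. There are $|\operatorname{Aut}G|\prod b_{ij}!$ isomorphisms for every $x\mapsto G$. The probabilities of all runs sum to one, which gives (4). ∎

*Proof of Theorem 1.* (a) The process enters only states with $F_t(h)>0$. Since $F_N(h)=0$ for $h\ge1$, the list empties in time and the word is legal. Round $t+1$ emits a given admissible tuple with probability

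$$\binom{h-1}{c}\frac{W_d}{f!}\frac{F_{t+1}(h')}{F_t(h)}\cdot\frac{(h-1-c)!}{(h-1)!}\cdot\frac{w(a,d)}{W_d}=\frac{w(a,d)}{c!\,f!}\frac{F_{t+1}(h')}{F_t(h)},$$

where $h'=h-1-c+f$. Round 1 contributes $w(a,f)F_1(f)/(f!\,Z)$. The product telescopes and ends at $F_n(0)=1/n$, so

$$\Pr(x)=\frac1{nZ}\prod_{t=1}^n\frac{w(a_t,d_t)}{c_t!\,f_t!}.$$

Summing over $x\mapsto G$ with (4) gives (3).

(b) Round 1 creates at most four stubs, and each later round adds at most two. Hence $h\le2t+2$ after round $t$. A round removes at most four stubs, so $F_t(h)>0$ implies $h\le4(N-t)$. Twice the first inequality plus the second gives $3h\le4N+4$. The counter therefore never overflows, and $H\le2N$ gives $L\le\log_2N+2$.

Round 1 and steps 1, 3, and 5 cost $O(2^L)=O(N)$ gates. Step 4 needs a bounded number of controlled constant additions. Each costs $O(L^2)$ gates without ancillas, using the Fourier adder [16].

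For step 2, pointer $j$ must be uniform on $\{0,\dots,m\}$, where $m=h-j-1$. Emit its bits in the order $i=L-1,\dots,0$. One workspace qubit flags whether the emitted prefix is already smaller than the corresponding prefix of $m$. If so, the next bit is unbiased. Otherwise, with $r=m\bmod2^{i+1}$, the next bit is 1 with probability

$$\frac{\max(0,\ r+1-2^i)}{r+1}.$$

These are exactly the conditional probabilities of the uniform distribution. A second qubit carries the bit. The updated flag is 1 if the old flag is 1, or if $r\ge2^i$ and the bit is 0. It is written to the third qubit, after which the other two are reset and the flag qubits exchange roles.

The value $r$ depends only on the lowest $i+1$ counter bits. Bit $i$ therefore costs $O(2^i)$ gates, and a pointer costs $O(N)$. Each round has $O(N)$ gates and $O(L)$ measurements and resets, which proves (b).

(c) Only the entries $F_t(h)$ with $h\le\min(2t+2,\,4(N-t))$ are needed. There are at most $N(H+1)$ of them, each with at most ten terms. Given the table, a round needs a bounded number of draws and list operations.

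After each measurement, the registers hold a basis state determined by the record so far. Thus $\sqrt{\Pr(x)}$ is a product of matrices indexed by these basis states, with square roots of transition probabilities as entries. The bond dimension is at most $2^{L+5}=O(N)$. ∎

At $N=40$, the largest size simulated in [6], all preprocessing amounts to filling at most 2,200 table entries.

### B. Impact of the Output Encoding

With free classical control, one reused qubit can run any classical sampler. We therefore count all memory that influences generation. A **$q$-qubit sequential generator** is a fixed sequence of arbitrary quantum operations and measurements on $q$ qubits, whose emitted outcomes form the record. Classical bits retained for control count toward $q$.

An **adjacency record**, the format of [6], contains $N$ atom symbols and one bond symbol for each pair of sites. We allow any fixed order of the symbols and read them literally, without repair.

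**Theorem 2.** *(a) Suppose a $q$-qubit sequential generator emits only adjacency records of molecules and emits every $N$-atom molecule in at least one labeling. For all sufficiently large $N$,*

$$q\ge\left\lfloor\sqrt{N/20}\right\rfloor-2\log_2N.$$

*An MPS whose measurement distribution has these properties has bond dimension $2^{\Omega(\sqrt N)}$.*

*(b) For $N\ge4$, a sequential generator whose possible outputs are exactly the legal words needs $q\ge L-1$. CQMG is thus within six qubits of optimal for its encoding.*

We use a triangular-matrix argument familiar from nondeterministic quantum communication [17].

**Lemma 2.** *Cut the record at a fixed position. Suppose prefixes $x_1,\dots,x_m$ and suffixes $y_1,\dots,y_m$ satisfy $\Pr(x_iy_i)>0$, and $\Pr(x_iy_j)=0$ for $i>j$. Then $2^q\ge m$. Any MPS for the distribution has bond dimension at least $m$ at this cut.*

*Proof.* Write $\Pr(x_iy_j)=\operatorname{Tr}(\rho_iE_j)$, with $\rho_i$ and $E_j$ positive semidefinite operators on the memory. The kernel of $E_j$ contains the support of every $\rho_i$ with $i>j$, but not that of $\rho_j$. The nonzero subspaces $\sum_{i\ge j}\operatorname{supp}\rho_i$ therefore decrease strictly with $j$, giving $m\le2^q$. For an MPS, the corresponding amplitude matrix is triangular with nonzero diagonal, so it has rank $m$. ∎

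We also need two published facts. The number of labeled simple 4-regular graphs on $N$ vertices is asymptotic to $e^{-15/4}(4N-1)!!/24^N$ [8], [9]. The fraction that are connected tends to one [18]. If $g_N$ counts the connected ones, Stirling's formula gives, for large $N$,

$$\frac{g_N}{N!}=\Theta(N^{-1/2})\left(\frac{2N}{3e}\right)^N\ge\left(\frac N5\right)^N.\tag{5}$$

*Proof of Theorem 2.* (a) Let $\mathcal R$ be the set of emitted records with $N$ carbons, only single bonds, and all degrees equal to four. Coverage and (5) give $|\mathcal R|\ge(N/5)^N$.

Fix a cut. For a record in $\mathcal R$, let $D$ be the vector of degrees contributed by bonds before the cut. Choose one record for each vector that occurs, and order the vectors $D_1,\dots,D_m$ by nondecreasing coordinate sum.

Joining prefix $i$ to suffix $j$ produces carbons with degrees $D_i+4\cdot\mathbf 1-D_j$. Validity requires $D_i\le D_j$ in every coordinate, which implies $i\le j$. By Lemma 2, at most $2^q$ vectors occur at any cut.

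Each record in $\mathcal R$ has $2N$ bonds. Cut it after every $k$-th bond, making at most $2N/k$ cuts. Each cut has at most $N^2$ possible positions and $2^q$ possible vectors. The difference between consecutive vectors determines the multiset of endpoints of the $k'\le k$ intervening bonds. These endpoints have at most $(2k'-1)!!\le k^{k'}$ pairings, by the arithmetic–geometric mean inequality. The pairings determine the record, so

$$(N/5)^N\le|\mathcal R|\le(N^22^q)^{2N/k}\,k^{2N}.$$

Taking $k=\lfloor\sqrt{N/20}\rfloor$ yields $N^22^q\ge2^k$. The same argument applies with the maximum bond dimension in place of $2^q$.

(b) Cut after round $t=\lfloor(2N-1)/3\rfloor\ge2$. Carbon rounds with $c=0$ reach every $h\in\{1,\dots,2t+2\}$. Each such prefix can be completed by closing up to four stubs per round, because $2t+2\le4(N-t)$. A legal suffix determines $h$ as the sum of $1+c-f$ over its non-END rounds. Lemma 2 then gives $2^q\ge2t+2\ge4N/3$. Since $2^{L-1}\le H<8N/3$, we obtain $q\ge L-1$. ∎

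Part (a) is an asymptotic separation and gives no useful bound at benchmark sizes.

### C. Validity×Uniqueness Comparison

**Theorem 3.** *Set every weight to 1. For $M$ independent shots, $V=1$ and*

$$\mathbb E[V\times U]\ge1-\frac{3(M-1)}{4Z}.\tag{6}$$

*Suppose the alphabet contains C, N, and O, with $N\ge9$ and $M=5000$. Then $\mathbb E[V\times U]>0.9996$. Moreover, $V\times U\ge0.998$ with probability greater than $1-10^{-5}$.*

*Proof.* **Step 1: every class has probability at most $3/(2Z)$.** An $n$-atom molecule has $n!/|\operatorname{Aut}G|$ labelings. By (3), the probability of a class is $1/(n!Z)$ times the sum of $\prod1/b_{ij}!$ over its labeled members. These members have at most $n!$ different combinations of elements, degrees, and adjacency. It suffices to bound the sum by $3/2$ for one combination.

Order the atoms so that each one after the first has an earlier neighbor. Let each atom in turn choose the orders of its $j$ bonds to later atoms. Earlier choices fix the total order $\sigma$ of these bonds. The sum of $\prod1/b!$ over the atom's choices is as follows.

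| | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|
| $\sigma=1$ | 1 | 0 | 0 | 0 |
| $\sigma=2$ | 1/2 | 1 | 0 | 0 |
| $\sigma=3$ | 1/6 | 1 | 1 | 0 |
| $\sigma=4$ | 0 | 7/12 | 3/2 | 1 |

If $j=0$ or $\sigma\le0$, the sum is at most 1. Only the first atom can have $\sigma=4$. Summing from the last atom back to the first gives at most $3/2$.

**Step 2: repetitions are rare.** Let $R$ count the shots that repeat an earlier class, so that $V\times U=1-R/M$. Whatever the earlier outcomes, shot $s$ repeats with probability at most $\pi_s=3(s-1)/(2Z)$. Put $\mu=\sum_s\pi_s=3M(M-1)/(4Z)$. Then $\mathbb ER\le\mu$, which is (6). A union bound also gives

$$\Pr(R\ge r)\le\sum_{s_1<\dots<s_r}\pi_{s_1}\cdots\pi_{s_r}\le\frac{\mu^r}{r!}.\tag{7}$$

**Step 3: $Z>1.16\times10^7$.** By (3), $Z=\sum_Gw(G)/|\operatorname{Aut}G|$. We keep only C/N/O molecules with exactly nine atoms, for which $(W_1,W_2,W_3,W_4)=(3,3,2,1)$.

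Let $X_m(h)$ be the total weight of completions that close $h$ stubs with exactly $m$ more atoms. The boundary values are $X_0(0)=1$, $X_0(h)=0$ for $h\ne0$, and $X_m(h)=0$ for $m\ge1$, $h\le0$. With $u=h-1$, the ten terms of (1) combine to

$$\begin{aligned}X_{m+1}(h)={}&\tfrac16X_m(h+2)+X_m(h+1)+\left(3+\tfrac u2\right)X_m(h)+(3+2u)X_m(h-1)\\&+\left(3u+\tbinom u2\right)X_m(h-2)+2\tbinom u2X_m(h-3)+\tbinom u3X_m(h-4).\end{aligned}$$

The move excluded in round 2 would end the molecule at two atoms, so it contributes nothing here.

All coefficients are nonnegative. Discarding entries with $h>6$ and rounding down therefore gives lower bounds. Each row of Table II follows by hand from the printed row above it.

**Table II. Lower bounds on $X_m(h)$**

| $m$ | $h=1$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| 1 | 3 | 3 | 2 | 1 | 0 | 0 |
| 2 | 12 | 27 | 51 | 76 | 95 | 95 |
| 3 | 71 | 218 | 568 | 1,300 | 2,690 | 4,940 |
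| 4 | 525 | 1,900 | 6,040 | 17,500 | 45,800 | 108,000 |
| 5 | 4,480 | 18,200 | 66,200 | 222,000 | 663,000 | 1,760,000 |
| 6 (×10³) | 42.6 | 189 | 756 | 2,790 | 8,940 | 25,300 |
| 7 (×10³) | 442 | 2,090 | 8,920 | 35,000 | 116,000 | 342,000 |
| 8 (×10⁶) | 4.90 | 24.2 | 107 | 438 | – | – |

Equation (2), with the terminal factor $1/9$, gives

$$Z\ge\frac{10^6}{9}\left(3\cdot4.90+\frac32\cdot24.2+\frac{107}3+\frac{438}{24}\right)>1.16\times10^7.$$

For $M=5000$ we get $\mu<1.62$, so $\mathbb E[V\times U]>1-1.62/5000>0.9996$. By (7), $\Pr(R\ge11)<1.62^{11}/11!<10^{-5}$. ∎

**Table III. Nine heavy atoms, C/N/O, 5000 shots**

| Method | Qubits | Tuned parameters | $V$ | $V\times U$ | Evidence |
|---|---|---|---|---|---|
| QMG with Bayesian optimization [7] | 20 | 134 | 0.942 | 0.902 | reported simulation |
| QMG with RR-QPSO [7] | 20 | 134 | 0.975 | 0.942 | reported simulation |
| CQMG with unit weights | **9** | **0** | **1** | **> 0.9996** | proved expectation |

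As Table III shows, the best reported circuit loses about 290 of 5000 shots to invalid or repeated molecules. CQMG loses fewer than two on average. For large $N$, (5) gives $Z\ge(N/5)^N$, so the expected shortfall in (6) is at most $M(5/N)^N$.

Validity here means valence consistency and connectivity, the two criteria named in [7]. We have not run that study's software pipeline. SQMG's score of 0.69 is omitted from the table because the text of [6] does not give its molecule size or shot count.

### D. CQMG Functionalities

Theorem 1 covers *de novo* generation. The construction also supports the following uses.

*Fitting to data.* Let $n_{a,d}(G)$ count the atoms of element $a$ and degree $d$. By (3), $\log P(G)$ has gradient $n_{a,d}(G)-\mathbb E\,n_{a,d}$ in the log-weights. Its Hessian is minus the covariance matrix of these counts, so maximum-likelihood fitting is a concave problem. Propagating the counter distribution through the rounds gives the expectations exactly in $O(N^2)$ operations, without shots.

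*Scaffold decoration.* Replace round 1 by a fixed connected scaffold with $h_0$ stubs. Each scaffold atom receives at most three stubs, within its free valence. No bond can then exceed order three, so the restriction on round 2 is dropped. The validity and encoding arguments of Lemma 1 apply from this initial list. Every output is a molecule containing the scaffold, and every extension that attaches at most $N-1$ new atoms through exactly these stubs occurs. The counter never exceeds $h_0+2N$.

*Linker design.* Use the first fragment as a scaffold with one stub, and treat the second as an eighth element of valence one. An extra qubit records whether it has been placed. Add this bit as an argument of $F$, forbid a second placement, and give terminal states zero weight unless the bit is set. Step 5 is then also controlled on this qubit and the counter. Every output connects the two fragments.

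*Higher valences.* To allow P and S valences up to six, sort the list stably after each round, first by the owner's number of stubs and then by owner. Store six counters, giving the number of owners with $1,\dots,6$ stubs. They determine which positions share an owner, so the circuit can forbid exactly the moves that take four or more stubs from one atom. The proof of (4) allows any deterministic reordering of the list. Recurrence (1), now summed over pointer tuples, has polynomially many states. Law (3) therefore holds with $O(\log N)$ qubits and polynomially many gates.

## IV. Conclusions

CQMG reduces the circuit width from SQMG's $3N+2$ qubits to at most $\log_2N+7$, while guaranteeing validity and full coverage. Its output law is explicit, and exact simulation takes a linear number of arithmetic operations per shot. In the nine-heavy-atom benchmark setting, its expected Validity×Uniqueness exceeds 0.9996 without training, compared with the reported 0.942. No sequential generator of literal adjacency records can combine perfect validity and full coverage with logarithmic memory.

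The guarantees concern ideal gates and molecular graphs, and do not imply stability or synthesizability. The multiplexed rotations trade gates for width, and we claim no gate-count improvement over SQMG. The effect of hardware noise and the exact memory requirement for adjacency records remain open.

## References

[1] R. Gómez-Bombarelli *et al.*, "Automatic chemical design using a data-driven continuous representation of molecules," *ACS Cent. Sci.*, vol. 4, pp. 268–276, 2018.

[2] C. Shi *et al.*, "GraphAF: A flow-based autoregressive model for molecular graph generation," arXiv:2001.09382, 2020.

[3] M. Krenn, F. Häse, A. Nigam, P. Friederich, and A. Aspuru-Guzik, "Self-referencing embedded strings (SELFIES): A 100% robust molecular string representation," *Mach. Learn.: Sci. Technol.*, vol. 1, 045024, 2020.

[4] L. A. Goldberg and M. Jerrum, "Randomly sampling molecules," *SIAM J. Comput.*, vol. 29, pp. 834–853, 1999.

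[5] L.-Y. Chen, T.-Y. Li, Y.-P. Li, N.-Y. Chen, and F. You, "Exploring chemical space with chemistry-inspired dynamic quantum circuits in the NISQ era," *J. Chem. Theory Comput.*, vol. 21, pp. 6653–6665, 2025.

[6] Y.-C. Xiao *et al.*, "Scalable quantum molecular generation via GPU-accelerated tensor-network simulation," arXiv:2604.13877, 2026.

[7] S.-Y. Wu, S. Y. Wu, I-M. Chiang, and T.-Y. Li, "Rank-refined quantum-behaved particle swarm optimization for quantum molecular generation," arXiv:2607.10284, 2026.

[8] E. A. Bender and E. R. Canfield, "The asymptotic number of labeled graphs with given degree sequences," *J. Combin. Theory Ser. A*, vol. 24, pp. 296–307, 1978.

[9] B. Bollobás, "A probabilistic proof of an asymptotic formula for the number of labelled regular graphs," *European J. Combin.*, vol. 1, pp. 311–316, 1980.

[10] M. Molloy and B. Reed, "A critical point for random graphs with a given degree sequence," *Random Struct. Algorithms*, vol. 6, pp. 161–180, 1995.

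[11] A. Nijenhuis and H. S. Wilf, *Combinatorial Algorithms*, 2nd ed. Academic Press, 1978.

[12] C. Schön, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, "Sequential generation of entangled multiqubit states," *Phys. Rev. Lett.*, vol. 95, 110503, 2005.

[13] W. Huggins, P. Patil, B. Mitchell, K. B. Whaley, and E. M. Stoudenmire, "Towards quantum machine learning with tensor networks," *Quantum Sci. Technol.*, vol. 4, 024001, 2019.

[14] J. Lopez-Piqueres, J. Chen, and A. Perdomo-Ortiz, "Symmetric tensor networks for generative modeling and constrained combinatorial optimization," *Mach. Learn.: Sci. Technol.*, vol. 4, 035009, 2023.

[15] M. Möttönen, J. J. Vartiainen, V. Bergholm, and M. M. Salomaa, "Quantum circuits for general multiqubit gates," *Phys. Rev. Lett.*, vol. 93, 130502, 2004.

[16] T. G. Draper, "Addition on a quantum computer," arXiv:quant-ph/0008033, 2000.

[17] R. de Wolf, "Nondeterministic quantum query and communication complexities," *SIAM J. Comput.*, vol. 32, pp. 681–699, 2003.

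[18] N. C. Wormald, "The asymptotic connectivity of labelled regular graphs," *J. Combin. Theory Ser. B*, vol. 31, pp. 156–167, 1981.
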